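\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\DeclareMathOperator{\aut}{Aut}
\newcommand{\sph}{\hat{\mathbb{C}}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title{Short proofs of bubbling and removability for \\ meromorphic functions of finite spherical area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of two theorems of Ivrii on meromorphic functions of finite spherical area. First, we read off the tree of spheres in the limit of a sequence of such functions from a partial fraction expansion. Second, we prove that sets negligible for extremal distance are removable, using only the definition of these sets, Lebesgue's differentiation theorem and Weyl's lemma.
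\end{abstract}

\section{Introduction}

Let $U \subset \mathbb{C}$ be an open set. The Dirichlet space $\mathcal D(U)$ is made up of the holomorphic functions $F$ with $F' \in L^2(U)$. Its spherical counterpart $\mathcal F(U)$ is made up of the meromorphic functions, that is, holomorphic maps $F: U \to \sph$, for which
$$
\mathscr A(F, U) = \int_U F^\#(z)^2 \, |dz|^2 < \infty, \qquad F^\# = \frac{2|F'|}{1+|F|^2}.
$$
This integral is the spherical area of the image, with multiplicity. The whole sphere has area $4\pi$.

In \cite{ivrii}, Ivrii described the limits of sequences of bounded area in $\mathcal F$ and characterized the removable sets for $\mathcal F$. We give simpler proofs of both results. The proof of the removability theorem, which is the principal new result of \cite{ivrii}, consists of Lemma \ref{easy} and Sections \ref{sec:prelim} and \ref{sec:extension}. It can be read on its own. Throughout, $\Omega \subset \mathbb{C}$ is a domain.

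\subsection{Bubbling of meromorphic functions}

Consider a sequence $F_n \in \mathcal F(\Omega)$ with $\mathscr A(F_n, \Omega) \le C$. We recall the standard setting from \cite{GKR}. Along a subsequence, the measures $\mu_n = (F_n^\#)^2 |dz|^2$ converge weakly to a finite measure $\mu$. Let $S$ be the finite set of points with $\mu(\{p\}) \ge 4\pi$. By a theorem of Montel \cite{montel}, a family of meromorphic functions on a ball is normal if its areas are bounded by a constant less than $4\pi$. Hence a further subsequence converges locally uniformly on $\Omega \setminus S$ to a function $F \in \mathcal F(\Omega \setminus S)$, and $\mu = (F^\#)^2|dz|^2$ there. On a small punctured ball around a point of $S$, the function $F$ omits a set of positive area, so it extends meromorphically to $\Omega$ by Picard's theorem.

To see the rest of the limit, one zooms in. A {\em rescaling at $p$} is a sequence of maps $m^{(n)}(z) = b^{(n)} + c^{(n)} z$ in $\aut \mathbb{C}$ with $b^{(n)} \to p$ and $c^{(n)} \to 0$. We will suppress the superscript. If $F_n \circ m$ converges locally uniformly, in the spherical metric, on $\mathbb{C}$ minus a finite set, we call the limit a {\em rescaling limit}. Two rescalings $m, m'$ are {\em equivalent} if $m^{-1} \circ m'$ converges to some $A \in \aut \mathbb{C}$. Their rescaling limits then differ by pre-composition with $A$.

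\begin{theorem}
\label{bubbling}
There is a subsequence with the following property. For each $p \in S$, one can find rescalings $m_1, \dots, m_N$ at $p$, no two of which are equivalent along any subsequence, such that:
\begin{enumerate}
\item[{\em (i)}] The rescaling limit for $m_k$ is a rational function $\mathcal R_k$ of degree $D_k \ge 1$, defined on a copy $\Sigma_k$ of $\sph$, and
$$\mu(\{p\}) = 4\pi (D_1 + \dots + D_N).$$
\item[{\em (ii)}] The spheres form trees attached at $p$. The point $\infty \in \Sigma_j$ is glued either to $p \in \Omega$ or to the finite point $\lim m_k^{-1} \circ m_j$ of a parent sphere $\Sigma_k$. The functions $F, \mathcal R_1, \dots, \mathcal R_N$ agree at glued points.
\item[{\em (iii)}] Any rescaling at $p$ with a non-constant limit is equivalent, along a subsequence, to one of the $m_k$. Thus the $\mathcal R_k$ are unique up to order and pre-composition with elements of $\aut \mathbb{C}$.
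\end{enumerate}
\end{theorem}

In other words, the full limit of the $F_n$ is a meromorphic function on the multi-nodal surface formed by $\Omega$ and the spheres. This is \cite[Theorem 1.1]{ivrii}. It was preceded by the general bubbling theorems of Parker and Wolfson \cite{PW} and of Pankka and Souto \cite{PS}, and by the work of Li and Shafrir \cite{LS} on the locally univalent case.

The proof in \cite{ivrii} completes the $F_n$ to branched covers of the sphere, and needs separate arguments when $F$ is constant or has a critical point at $p$. From that proof, we borrow the idea of applying Koebe's theorem over a ball free of critical values and sorting the pre-images into clusters. We work with the principal parts of the $F_n$ in place of branched covers. This removes the case distinctions and gives a formula for each $\mathcal R_k$.

\subsection{Removable sets}

A compact set $E \subset \Omega$ is {\em removable for $\mathcal F$} if every function in $\mathcal F(\Omega \setminus E)$ is the restriction of a function in $\mathcal F(\Omega)$. Removability for $\mathcal D$ is defined in the same way. The set $E$ is {\em NED}, or negligible for extremal distance, if in every rectangle and for either pair of opposite sides, discarding the curves that meet $E$ does not change the modulus of the family of curves joining these sides. The following is \cite[Theorem 1.2]{ivrii}:

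\begin{theorem}
\label{removability}
The compact sets removable for $\mathcal F$ are precisely the NED sets.
\end{theorem}

We begin with the easy direction. As in \cite{ivrii}, we use the theorem of Ahlfors and Beurling \cite{AB} that a compact set removable for $\mathcal D$ is NED.

\begin{lemma}
\label{easy}
If $E$ is removable for $\mathcal F$, then it is removable for $\mathcal D$, and hence NED.
\end{lemma}

\begin{proof}
Let $F \in \mathcal D(\Omega \setminus E)$. The spherical derivatives of $F$ and $e^F$ are both at most $2|F'|$, so these functions have meromorphic extensions $G$ and $H$ to $\Omega$. By the identity theorem, $H = e^G$ away from the poles of $G$. A pole of $G$ would be an essential singularity of $H$, so $G$ is holomorphic. Since $G'$ is bounded on the compact set $E$, we have $G \in \mathcal D(\Omega)$.
\end{proof}

For the converse, Ivrii surrounds $E$ by short curves with the help of a perturbation theorem of Ntalampekos \cite{ntalampekos}. He then proves an isoperimetric inequality, deduces decay of energy and H\"older continuity, and concludes with a Sobolev removability theorem of Vodopyanov and Goldshtein \cite{VG}. Our proof needs none of these steps, nor the result of \cite{AB}. On a small ball, $F$ omits a set of positive area. We show that for almost every omitted value $a$, the function $1/(F-a)$ is an integrable weak solution of the Cauchy--Riemann equation across $E$.

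The argument has several antecedents. Lemma \ref{NED} is an elementary form of the known link between NED sets and Sobolev removability \cite{hedberg, VG}, and its proof is the usual first variation of the Dirichlet integral. An omitted set of positive area was used in \cite{GKR} to remove isolated singularities. Hara \cite{hara} used such a set, together with Uy's theorem \cite{uy} on Lipschitz analytic functions, to produce bounded Dirichlet functions; we do not need Uy's theorem. We also point out the closely related work of J\"arvi \cite{jarvi}, who showed that functions of finite spherical area on the ends of certain Riemann surfaces have bounded valence and extend continuously to the ideal boundary.

\section{Mass quantization}
\label{sec:mass}

As $S$ is finite, it suffices to prove Theorem \ref{bubbling} for one point $p \in S$. Composing the $F_n$ with a rotation of the sphere, we may assume that $F(p) \ne \infty$. Fix a ball $B = B(p,r)$ whose closure lies in $\Omega$ and contains no pole of $F$ and no other point of $S$.

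\begin{lemma}[Mass quantization]
\label{mass}
We have $\mu(\{p\}) = 4\pi D$ for an integer $D \ge 1$. For large $n$, one can write $F_n = H_n + R_n$ on $B$, where
\begin{itemize}
\item $H_n$ is holomorphic and $H_n \to F$ locally uniformly on $B$;
\item $R_n$ is rational of degree $D$, $R_n(\infty) = 0$, and $R_n \to 0$ locally uniformly on $\sph \setminus \{p\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_n$ be the number of poles of $F_n$ in $B$, with multiplicity. These poles tend to $p$. Away from the poles, $\Delta \log(1+|F_n|^2) = (F_n^\#)^2$. Green's formula therefore gives, for large $n$,
$$
\mu_n(B) = 4\pi d_n + \int_{\partial B} \partial_{\mathbf n} \log(1+|F_n|^2) \, |dz|,
$$
where $\partial_{\mathbf n}$ is the outward normal derivative. The boundary integral converges to the corresponding integral for $F$, which equals $\mathscr A(F,B)$ by the same formula. The left side converges to $\mu(B) = \mu(\{p\}) + \mathscr A(F,B)$. Hence $4\pi d_n \to \mu(\{p\})$, and $d_n$ is eventually a constant $D \ge 1$.

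Let $R_n$ be the sum of the principal parts of $F_n$ in $B$, and let $H_n = F_n - R_n$. As $R_n$ is holomorphic outside $B$ and vanishes at infinity,
$$
H_n(z) = \frac{1}{2\pi i} \int_{\partial B} \frac{F_n(\zeta)}{\zeta - z} \, d\zeta \, \to \, F(z)
$$
locally uniformly on $B$. Thus $R_n \to 0$ uniformly on each circle $\partial B(p,s)$ with $0<s<r$, and by the maximum principle, outside it as well.
\end{proof}

Next, we write $R_n$ in terms of $D$ simple fractions whose poles are far apart compared to their residues.

\begin{lemma}
\label{fractions}
Along a subsequence, there are rescalings $m_j(z) = z_j + c_j z$ at $p$, $j = 1, \dots, D$, such that
\begin{equation}
\label{eq:fractions}
F(p) + R_n = T \circ W_n, \qquad W_n(z) = \sum_{j=1}^D \frac{c_j}{z - z_j} = \sum_{j=1}^D \frac{1}{m_j^{-1}(z)},
\end{equation}
and
\begin{equation}
\label{eq:separation}
|z_i - z_j| \ge \delta \, |c_j|, \qquad i \ne j.
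\end{equation}
Here, the constant $\delta > 0$ and the M\"obius transformation $T$ do not depend on $n$, and $T(0) = F(p)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the $2D-2$ critical values of $R_n$, listed with multiplicity, converge in $\sph$. Take a ball $B(a,\rho)$ whose closure avoids these limits and $0$. For large $n$, the map $R_n$ has $D$ univalent inverse branches $g_j: B(a,\rho) \to \mathbb{C}$ with disjoint images. Since $R_n \to 0$ away from $p$, the $g_j$ tend to $p$ uniformly. Hence $z_j := g_j(a) \to p$ and $c_j := g_j'(a) \to 0$. Koebe's one-quarter theorem gives (\ref{eq:separation}) with $\delta = \rho/4$.

The poles of $1/(R_n - a)$ are the points $z_j$. They are simple, with residues $c_j$. Comparing values at infinity, we get $1/(R_n - a) = W_n - 1/a$. This is (\ref{eq:fractions}) with $T(w) = F(p) + a^2 w/(aw-1)$.
\end{proof}

For any rescaling $m$ at $p$, we have $H_n \circ m \to F(p)$ locally uniformly on $\mathbb{C}$. Consequently, {\em $F_n \circ m$ has a limit if and only if $W_n \circ m$ does, and the two limits differ by post-composition with $T$.}

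\section{Tree structure}
\label{sec:tree}

We prove Theorem \ref{bubbling} by taking limits term by term in
\begin{equation}
\label{eq:terms}
W_n \circ m = \sum_{i=1}^D \frac{1}{m_i^{-1} \circ m}.
\end{equation}
Any sequence of affine maps $\alpha_n + \beta_n z$ has a subsequence of one of two types:
\begin{enumerate}
\item[(a)] it converges to an affine map, which may be constant;
\item[(b)] $|\alpha_n| + |\beta_n| \to \infty$, and the maps tend to $\infty$ locally uniformly outside at most one point.
\end{enumerate}
(If the coefficients are unbounded, divide them by $|\alpha_n| + |\beta_n|$ and take a limit.) We pass to a subsequence so that each of the sequences
$$
m_i^{-1} \circ m_j(z) = \frac{z_j - z_i}{c_i} + \frac{c_j}{c_i} \, z
$$
is of type (a) or (b).

\paragraph{Clusters.} Write $j \preceq i$ if $m_i^{-1} \circ m_j$ is of type (a), and denote its limit by $A_{ij}$. This relation is reflexive and transitive, with $A_{ik} = A_{ij} \circ A_{jk}$ for $k \preceq j \preceq i$. By (\ref{eq:separation}),
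\begin{equation}
\label{eq:nonzero}
A_{ij}(0) \ne 0, \qquad j \preceq i, \quad i \ne j.
\end{equation}
If $j \preceq i$ and $A_{ij}$ is non-constant, then also $i \preceq j$, with $A_{ji} = A_{ij}^{-1}$, and we write $i \sim j$. If $A_{ij}$ is constant, then $i \preceq j$ fails, and we write $j \prec i$. The equivalence classes of $\sim$ are called {\em clusters}. We number the indices so that $1, \dots, N$ represent the different clusters. Then no two of $m_1, \dots, m_N$ are equivalent along any subsequence.

\paragraph{Spheres.} By (\ref{eq:terms}), locally uniformly outside a finite set,
\begin{equation}
\label{eq:bubble}
W_n \circ m_j \, \to \, \mathcal W_j := \sum_{i \succeq j} \frac{1}{A_{ij}}.
\end{equation}
By (\ref{eq:nonzero}), the terms with $i \succ j$ are finite constants. Each term with $i \sim j$ has a simple pole at $A_{ji}(0)$. These poles are distinct: if $A_{ji}(0) = A_{jk}(0)$, then applying $A_{kj}$ gives $A_{ki}(0) = 0$, so $i = k$. Thus the degree of the rescaling limit $\mathcal R_j = T \circ \mathcal W_j$ is the number of indices in the cluster of $j$. Hence $D_1 + \dots + D_N = D$, which proves (i).

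\paragraph{Assembly.} Any two indices $i, k \succeq j$ are comparable. Indeed, after interchanging them if necessary, $|c_i| \le |c_k|$ for infinitely many $n$. For these $n$,
$$
|z_i - z_k| \le |z_i - z_j| + |z_j - z_k| = O(|c_k|),
$$
so $m_k^{-1} \circ m_i$ is not of type (b). It follows that a cluster is either maximal or has a unique {\em parent}, the least cluster strictly above it. This arranges the spheres $\Sigma_1, \dots, \Sigma_N$ in trees.

If the cluster of $j$ is maximal, we glue $\infty \in \Sigma_j$ to $p$. In this case, (\ref{eq:bubble}) gives $\mathcal W_j(\infty) = 0$, so $\mathcal R_j(\infty) = T(0) = F(p)$. Otherwise, let $k$ represent the parent. Then $A_{kj}$ is a constant $q$, and we glue $\infty \in \Sigma_j$ to $q \in \Sigma_k$. The indices $i \succ j$ are exactly the indices $i \succeq k$, and for them $A_{ij} = A_{ik}(q)$. Therefore,
$$
\mathcal W_j(\infty) = \sum_{i \succ j} \frac{1}{A_{ij}} = \sum_{i \succeq k} \frac{1}{A_{ik}(q)} = \mathcal W_k(q).
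$$
This proves (ii).

\paragraph{Uniqueness.} Let $m$ be a rescaling at $p$, and pass to a subsequence so that each $m_i^{-1} \circ m$ is of type (a) or (b). If one of these has a non-constant limit, then $m$ is equivalent to $m_i$, and hence to one of $m_1, \dots, m_N$. If not, every term of (\ref{eq:terms}) tends to a constant in $\sph$ outside a finite set. At most one of the constants is infinite, since otherwise $m(0) - z_i = o(|c_i|)$ for two different indices $i$, contrary to (\ref{eq:separation}). The rescaling limit is then constant. This proves (iii). \qed

\section{Preliminaries for removability}
\label{sec:prelim}

It remains to prove that NED sets are removable for $\mathcal F$. We need one lemma about the set $E$ and one about the function $F$.

\subsection{NED sets}

We write $|X|$ for the Euclidean area of a set $X$. Recall that the modulus of a curve family is the infimum of $\int \rho^2 \, |dz|^2$ over Borel functions $\rho \ge 0$ which are {\em admissible}, meaning that $\int_\gamma \rho \, |dz| \ge 1$ for each rectifiable curve $\gamma$ in the family. The curves joining opposite sides of a square have modulus $1$.

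\begin{lemma}
\label{NED}
Let $E$ be a compact NED set. Then $|E| = 0$. Moreover, if $u \in C^1(\mathbb{C} \setminus E)$ vanishes outside a bounded set and $|\nabla u| \in L^2(\mathbb{C} \setminus E)$, then
$$
\int_{\mathbb{C} \setminus E} u_x \, |dz|^2 = \int_{\mathbb{C} \setminus E} u_y \, |dz|^2 = 0.
$$
\end{lemma}

\begin{proof}
We may assume that $u$ is real. Let $Q$ be a square of side $L$, with sides parallel to the axes, whose interior contains $E$ and the support of $u$. For $t \in \mathbb{R}$, the function $x + tu$ increases by $L$ along any curve in $Q \setminus E$ from the left side to the right side. Hence $|\nabla(x+tu)|/L$, extended by zero off $Q \setminus E$, is admissible for these curves. Their modulus is $1$ because $E$ is NED, so
$$
L^2 \, \le \int_{Q \setminus E} |\nabla (x + tu)|^2 \, = \, L^2 - |E| + 2t \int_{Q \setminus E} u_x + t^2 \int_{Q \setminus E} |\nabla u|^2.
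$$
Taking $t = 0$ shows that $|E| = 0$. Taking small $t$ of either sign then shows that $\int u_x = 0$. The other pair of sides gives $\int u_y = 0$.
\end{proof}

\subsection{Omitted values}

\begin{lemma}
\label{omitted}
Let $F$ be meromorphic on a bounded open set $U$, with $\mathscr A(F,U) < 4\pi$. There is a value $a \in \mathbb{C} \setminus F(U)$ such that
\begin{equation}
\label{eq:omitted}
\int_U \frac{|dz|^2}{|F - a|} < \infty \qquad \text{and} \qquad
\lim_{\varepsilon \to 0} \, \frac{1}{\varepsilon^2} \int_{\{|F - a| < \varepsilon\}} |F'| \, |dz|^2 = 0.
\end{equation}
\end{lemma}

\begin{proof}
The Borel set $K = \mathbb{C} \setminus F(U)$ has positive area, since the spherical area of $F(U)$ is less than $4\pi$. We show that almost every $a \in K$ has both properties.

For any $w \in \sph$, the integral of $1/|w-a|$ over $a \in B(0,R)$ is at most $2\pi R$. By Fubini's theorem, the first property holds for almost every $a \in \mathbb{C}$.

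For the second, define a Borel measure on $\mathbb{C}$ by $\nu(X) = \int_{F^{-1}(X)} |F'| \, |dz|^2$. It is finite on bounded sets, because $|F'| \le (1+R^2) F^\#$ where $|F| \le R$, and $F^\# \in L^2(U) \subset L^1(U)$. By Lebesgue's differentiation theorem for measures \cite[Theorem 3.22]{folland}, the ratio $\nu(B(a,\varepsilon))/(\pi \varepsilon^2)$ converges for almost every $a$ to the density of the absolutely continuous part of $\nu$. As $\nu(K) = 0$, this density vanishes almost everywhere on $K$.
\end{proof}

\section{Extension}
\label{sec:extension}

We will use Weyl's lemma in the following form: if $G$ is integrable on a ball $B$ and $\int_B G \, \dbar \psi \, |dz|^2= 0$ for all $\psi \in C_c^\infty(B)$, then $G$ agrees almost everywhere with a holomorphic function.

\begin{proof}[Proof of Theorem \ref{removability}]
In view of Lemma \ref{easy}, we assume that $E$ is NED and $F \in \mathcal F(\Omega \setminus E)$. Around any point of $E$, there is a ball $B \subset \Omega$ with $\mathscr A(F, B \setminus E) < 4\pi$. Let $a$ be given by Lemma \ref{omitted} for $U = B \setminus E$. The function $G = 1/(F-a)$ is holomorphic on $B \setminus E$. Since $|E| = 0$, we may regard it as an element of $L^1(B)$.

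Fix a smooth function $\chi: \mathbb{C} \to [0,1]$ which vanishes near $0$ and equals $1$ for $|w| \ge 1$. Set
$$
\varphi_\varepsilon(w) = \frac{\chi \bigl ( (w-a)/\varepsilon \bigr )}{w-a}, \qquad \varphi_\varepsilon(\infty) = 0, \qquad G_\varepsilon = \varphi_\varepsilon \circ F.
$$
The function $\varphi_\varepsilon$ is smooth on the compact surface $\sph$. Hence $G_\varepsilon$ is smooth and bounded on $B \setminus E$, and $|\nabla G_\varepsilon| \le C_\varepsilon F^\# \in L^2(B \setminus E)$. Furthermore, $\dbar \varphi_\varepsilon$ vanishes outside $B(a,\varepsilon)$ and is bounded by $M/\varepsilon^2$, where $M = \sup |\dbar \chi(w)/w|$. By the chain rule,
$$
|\dbar G_\varepsilon| \le \frac{M}{\varepsilon^2} \, |F'| \ \text{ where } |F - a| < \varepsilon, \qquad \dbar G_\varepsilon = 0 \ \text{ elsewhere.}
$$

Let $\psi \in C_c^\infty(B)$. Lemma \ref{NED} applies to $u = \psi \, G_\varepsilon$, extended by zero, and gives $\int \dbar (\psi \, G_\varepsilon) = 0$. Therefore,
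$$
\biggl | \int_{B \setminus E} G_\varepsilon \, \dbar \psi \, |dz|^2 \biggr |
= \biggl | \int_{B \setminus E} \psi \, \dbar G_\varepsilon \, |dz|^2 \biggr |
\le \frac{M \|\psi\|_\infty}{\varepsilon^2} \int_{\{|F-a| < \varepsilon\}} |F'| \, |dz|^2,
$$
where the last integral is taken within $B \setminus E$. As $\varepsilon \to 0$, the right side tends to $0$ by (\ref{eq:omitted}). On the left, $G_\varepsilon \to G$ pointwise and $|G_\varepsilon| \le |G| \in L^1(B)$. By dominated convergence, $\int_B G \, \dbar \psi \, |dz|^2 = 0$.

By Weyl's lemma, $G$ extends holomorphically to $B$, so $F = a + 1/G$ extends meromorphically to $B$. Since $|E| = 0$, these local extensions agree on overlaps and add no area. Together, they extend $F$ to a function in $\mathcal F(\Omega)$.
\end{proof}

\begin{remark}
Combined with the proof of Lemma \ref{easy}, this argument also reproves the implication in \cite{AB} that NED sets are removable for $\mathcal D$.
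\end{remark}

\end{document}
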